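\documentclass[10pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Col}{Col}
\newcommand{\power}{\mathcal{P}}
\newcommand{\UA}{\mathrm{UA}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\pair}[1]{\ulcorner #1\urcorner}
\newcommand{\kless}{<_{\mathrm{k}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{conjecture}{Conjecture}

\begin{document}
\title{Partial strong compactness and subcompactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Hayut proved that for $\lambda=\lambda^{<\kappa}$, the $\lambda$-filter extension property of $\kappa$ is equivalent to $\mathcal L_{\kappa,\kappa}$-compactness for languages of size $2^\lambda$. We show that under the Ultrapower Axiom both are equivalent to $\lambda^+$-$\Pi^1_1$-subcompactness, provided that no smaller cardinal is supercompact up to $\kappa$. In particular, under this axiom the least $\kappa$-compact cardinal is $\kappa^+$-$\Pi^1_1$-subcompact, so the equiconsistency conjectured by Hayut becomes an equivalence. Without the Ultrapower Axiom, we raise the lower bound for the consistency strength of $\kappa$-compactness to $\mathrm{AD}_{\mathbb R}+{}$``$\Theta$ is regular''.
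\end{abstract}
\maketitle

\section{Introduction}
Strong compactness and supercompactness both break into hierarchies of local properties, and one would like to match the two hierarchies level by level. This paper deals with the levels that lie between $\lambda$-strong compactness and $2^\lambda$-strong compactness.

\begin{definition}
Let $\kappa\leq\lambda$ be cardinals, with $\kappa$ regular and uncountable.
\begin{itemize}
\item $\kappa$ has the \emph{$\lambda$-filter extension property} if each $\kappa$-complete filter on $\lambda$ is contained in a $\kappa$-complete ultrafilter. When $\lambda=\kappa$, we say that $\kappa$ is \emph{$\kappa$-compact}.
\item $\kappa$ is \emph{$\lambda^+$-$\Pi^1_1$-subcompact} if whenever $A\subseteq H(\lambda^+)$ and $\Phi$ is a $\Pi^1_1$-statement true in $\langle H(\lambda^+),\in,A\rangle$, there are $\bar\kappa\leq\bar\lambda<\kappa$ and an elementary embedding
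\[\pi\colon\langle H(\bar\lambda^+),\in,\bar A\rangle\to\langle H(\lambda^+),\in,A\rangle\]
whose domain satisfies $\Phi$, with critical point $\bar\kappa$ and $\pi(\bar\kappa)=\kappa$.
\end{itemize}
\end{definition}

The strength of $\kappa$-compactness was asked about by Mitchell \cite{Mitchell} and studied by Gitik \cite{Gitik}. For $\lambda=\lambda^{<\kappa}$, Hayut \cite{Hayut} proved:
\begin{equation}\label{eq:hayut}
\begin{aligned}
\lambda^+\text{-}\Pi^1_1\text{-subcompactness}&\implies\lambda\text{-filter extension}\\
&\iff\mathcal L_{\kappa,\kappa}\text{-compactness for languages of size }2^\lambda.
\end{aligned}
\end{equation}
He conjectured that a $\kappa$-compact cardinal $\kappa$ is equiconsistent with a $\delta^+$-$\Pi^1_1$-subcompact cardinal $\delta$ (see also \cite{BGH}). Later, Hayut and Magidor \cite{HayutMagidor} showed that $\lambda^+$-$\Pi^1_1$-subcompactness is exactly what one gets by adding type omission to the compactness property in \eqref{eq:hayut}.

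We reverse the first implication using Goldberg's \emph{Ultrapower Axiom}, $\UA$. This axiom says that any two well-founded ultrapowers of the universe have a common internal ultrapower, and it holds in all known canonical inner models \cite{UA}. Theorem \ref{thm:main} and Corollary \ref{cor:least} give the following.

\begin{theorem*}
Assume $\UA$. Let $\kappa\leq\lambda=\lambda^{<\kappa}$, with $\kappa$ regular and uncountable, and suppose that no cardinal below $\kappa$ is $\gamma$-supercompact for all $\gamma<\kappa$. The following are equivalent:
\begin{enumerate}
\item $\kappa$ has the $\lambda$-filter extension property.
\item $\mathcal L_{\kappa,\kappa}$-compactness holds for languages of size $2^\lambda$.
\item $\kappa$ is $\lambda^+$-$\Pi^1_1$-subcompact.
\end{enumerate}
Moreover, the least $\kappa$ which is $\kappa$-compact is $\kappa^+$-$\Pi^1_1$-subcompact.
\end{theorem*}

This proves Hayut's conjecture over $\ZFC+\UA$. We do not settle it over $\ZFC$, where the direct implication can fail: by Magidor \cite{Magidor}, the least measurable cardinal can be strongly compact. The hypothesis on smaller cardinals excludes the example of Menas \cite{Menas}, the least measurable limit of strongly compact cardinals.

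Two earlier results are close to ours. First, Hayut \cite{Hayut} deduced from the work of Neeman and Steel \cite{NeemanSteel} that $\kappa$-compact cardinals are $\kappa^+$-$\Pi^1_1$-subcompact in weakly iterable premice. That argument depends on fine-structural square sequences. Second, Goldberg \cite{UA,Equivalence} proved from $\UA$ that for a successor cardinal $\theta$, the least $\theta$-strongly compact cardinal is $\theta$-supercompact. His proof analyzes the least uniform countably complete ultrafilter on $\theta$. The $\lambda$-filter extension property does not provide such an ultrafilter on $\lambda^+$, so this theorem gives at most $\lambda$-supercompactness, and it does not apply when $\lambda=\kappa$. Our conclusion is equivalent to near $2^\lambda$-supercompactness, by \cite{HayutMagidor}.

In the proof we code a structure of size $2^\lambda$ by a filter on $\lambda$, and take the least ultrafilter $U$ extending it. An argument of Goldberg shows that $M_U$ contains many ultrafilters. The main new step, Lemma \ref{lem:sound}, deduces that $U$ is Dodd sound by comparing two external ultrapowers of $M_U$. This puts the required embedding inside $M_U$.

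Section \ref{sec:least} collects what we need about least extensions of filters. Section \ref{sec:equivalence} proves the equivalence. Section \ref{sec:strength} turns to consistency strength. There we also improve the $\ZFC$ lower bound of \cite{Hayut}, by a short reduction to a theorem of Trang.

\section{Least extensions of filters}\label{sec:least}
From now on all ultrafilters are countably complete, and principal ones are allowed. We write $j_U\colon V\to M_U$ for the ultrapower by $U$, $a_U=[\mathrm{id}]_U$, and $f[X]$ for the pointwise image. An embedding $h\colon M\to Q$ is \emph{internal} if it is the ultrapower of $M$ by an ultrafilter of $M$. Internal embeddings are closed under composition. $\UA$ states that for all $U_0,U_1$ there are internal $h_n\colon M_{U_n}\to Q$ ($n=0,1$) with $h_0j_{U_0}=h_1j_{U_1}$.

Suppose that $\lambda=\lambda^{<\kappa}$ and that $\kappa$ has the $\lambda$-filter extension property. Then $\cf\lambda\geq\kappa$, and $\kappa$ is measurable, is $\lambda$-strongly compact, and has the $\gamma$-filter extension property for $\kappa\leq\gamma\leq\lambda$. We use the equivalence in \eqref{eq:hayut} in the following form.

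\begin{lemma}[Hayut]\label{lem:hayut}
Let $\kappa$ have the $\lambda$-filter extension property, $\lambda=\lambda^{<\kappa}$. Let $\mathcal B$ be a field of sets closed under intersections of size $<\kappa$, with $|\mathcal B|\leq2^\lambda$. If any fewer than $\kappa$ members of $G\subseteq\mathcal B$ have a common point, then $G$ extends to a $\kappa$-complete ultrafilter of $\mathcal B$.
\end{lemma}
\begin{proof}
The theory describing such an ultrafilter has one propositional symbol for each member of $\mathcal B$, and its subsets of size $<\kappa$ are satisfied by principal ultrafilters.
\end{proof}

Let $W,U$ be ultrafilters on an ordinal $\lambda$, and let $D$ be any ultrafilter. A \emph{lift of $W$ to $M_D$} is an ultrafilter $Y$ of $M_D$ on $j_D(\lambda)$ such that $j_D[W]\subseteq Y$. In particular, $Y\in M_D$. The \emph{Ketonen order} is defined by $W\kless U$ if some lift of $W$ to $M_U$ concentrates on the ordinals below $a_U$. It is well-founded in $\ZFC$ and linear under $\UA$, see \cite[Chapter 3]{UA} or \cite{Seed}. The \emph{least extension} of a filter is the $\kless$-least ultrafilter containing it.

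The rest of this section adapts arguments of Goldberg \cite{UA,Internal}. We give proofs of the versions we need.

\begin{lemma}\label{lem:minimal}
Let $U$ be an ultrafilter on an ordinal, $h\colon M_U\to Q$ internal, and $g\colon M_U\to Q$ elementary with $gj_U=hj_U$. Then $h(a_U)\leq g(a_U)$.
\end{lemma}
\begin{proof}
Otherwise the ultrafilter derived from $h$ using $g(a_U)$ witnesses $U\kless U$.
\end{proof}

We write $D\sqsubset U$ if $j_D\restriction M_U$ is an internal embedding of $M_U$. In that case, if $B\in M_U$ and $u$ is any function from the underlying set of $D$ to $B$, then
\[u_*D=\{X\in\power(B)\cap M_U\mid u^{-1}[X]\in D\}\in M_U,\]
because $u_*D$ is derived from $j_D\restriction M_U$ using $[u]_D$.

\begin{lemma}[$\UA$]\label{lem:absorb}
Let $U$ be the least extension of a filter $F$ on $\lambda$, and let $D$ be an ultrafilter. If every lift of $U$ to $M_D$ contains $j_D(F)$, then $D\sqsubset U$.
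\end{lemma}
\begin{proof}
Write $j\colon V\to N$ for $j_U$, and $a=a_U$. Choose internal $h\colon M_D\to Q$ and $h'\colon N\to Q$ with $hj_D=h'j$. The ultrafilter $Y$ derived from $h$ using $h'(a)$ is a lift of $U$, so $j_D(F)\subseteq Y$. By $\UA$ in $M_D$, choose internal $g\colon Q\to Q'$ and $g'\colon j_D(N)\to Q'$ with $gh=g'\circ j_D(j)$.

The embeddings $gh'$ and $g'\circ(j_D\restriction N)$ agree on the range of $j$. Hence $gh'(a)\leq g'(j_D(a))$ by Lemma \ref{lem:minimal}. If the inequality were strict, the ultrafilter derived from $g'$ using $gh'(a)$ would witness $Y\kless j_D(U)$ in $M_D$. But there $j_D(U)$ is the least extension of $j_D(F)$. So equality holds, and therefore $gh'=g'\circ(j_D\restriction N)$.

The model $j_D(N)$ is generated over $j_D[N]$ by $y=j_D(j)(a_D)$. So $j_D\restriction N$ is the ultrapower of $N$ by the $N$-ultrafilter derived from it using $y$. This ultrafilter is also derived from the internal embedding $gh'$ using $g'(y)$, so it belongs to $N$.
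\end{proof}

We say that $\kappa$ is \emph{closed under ultrapowers} if $j_W[\kappa]\subseteq\kappa$ for every ultrafilter $W$.

\begin{lemma}\label{lem:closure}
Let $\kappa$ be inaccessible and closed under ultrapowers. Let $U$ be an ultrafilter such that $D\sqsubset U$ for every ultrafilter $D$ on an ordinal below $\kappa$. Then $U$ is $\kappa$-complete.

Suppose also that $\gamma\geq\kappa$ and that some $D\sqsubset U$ projects to a fine ultrafilter on $P_\kappa\gamma$. Then $M_U$ is closed under $\gamma$-sequences and contains every ultrafilter $E\sqsubset U$ on $\gamma$.
\end{lemma}
\begin{proof}
Write $j\colon V\to N$ for $j_U$, and let $\alpha<\kappa$. For each $\beta<j(\alpha)$ choose a function into $\alpha$ representing $\beta$. Together they form one function into ${}^{j(\alpha)}\alpha$, a set of size $<\kappa$. So $U$ projects to an ultrafilter $D$ on an ordinal below $\kappa$ such that the factor map $M_D\to N$ is the identity on $j(\alpha)$. Thus $j\restriction\alpha=j_D\restriction\alpha\in N$. If $j$ had a critical point below $\kappa$, the supremum $\alpha$ of its critical sequence would be below $\kappa$, and $j[\alpha]\in N$ would contradict Kunen's theorem. So $U$ is $\kappa$-complete.

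Now let $f$ project $D\sqsubset U$ to a fine ultrafilter on $P_\kappa\gamma$, and put $u(\xi)=j(f(\xi))=j[f(\xi)]$. Then
\[j[\gamma]=\{\beta<j(\gamma)\mid\{y\in j(P_\kappa\gamma)\mid\beta\in y\}\in u_*D\}\in N.\]
Since $N$ is an ultrapower, it is closed under $\gamma$-sequences. Finally, if $E\sqsubset U$ is on $\gamma$, then $E=\{X\subseteq\gamma\mid j[X]\in(j\restriction\gamma)_*E\}\in N$.
\end{proof}

The next lemma follows Goldberg's proof of the GCH above a supercompact cardinal \cite[Chapter 6]{UA}. It is not needed when $\lambda=\kappa$.

\begin{lemma}[$\UA$]\label{lem:gch}
Suppose that $\kappa$ is closed under ultrapowers and has the $\lambda$-filter extension property, $\lambda=\lambda^{<\kappa}$. Then $2^\gamma=\gamma^+$ for all cardinals $\gamma\in[\kappa,\lambda)$.
\end{lemma}
\begin{proof}
We first show:
\begin{itemize}
\item[$(\dagger)$] If $\kappa\leq\gamma=\gamma^{<\kappa}$ and $\kappa$ has the $\gamma^+$-filter extension property, then $2^\gamma<2^{\gamma^+}$.
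\end{itemize}
Let $K$ be the least extension of the co-bounded filter on $\gamma^+$. If $D$ is on an ordinal $\leq\gamma$, then $j_D$ is continuous at $\gamma^+$, so $D\sqsubset K$ by Lemma \ref{lem:absorb}. By Lemma \ref{lem:closure}, $M_K$ is closed under $\gamma$-sequences and contains all ultrafilters on $\gamma$.

By Hausdorff's theorem (see \cite[Section 2]{Hayut}), $M_K$ has a $\kappa$-independent family $\langle I_X\mid X\subseteq\gamma\rangle$ of subsets of $\gamma$. It remains $\kappa$-independent in $V$. So every $\mathcal A\subseteq\power(\gamma)$ equals $\{X\mid I_X\in D\}$ for some ultrafilter $D$ on $\gamma$. It follows that $H((2^\gamma)^+)\subseteq M_K$. If $2^\gamma=2^{\gamma^+}$, then $K$ and $j_K\restriction\gamma^+$ belong to $M_K$. The image of $K$ under this map is then a lift of $K$ concentrating on $\sup j_K[\gamma^+]\leq a_K$, so $K\kless K$. This contradiction proves $(\dagger)$.

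Suppose now that $\gamma\in[\kappa,\lambda)$ is least with $2^\gamma>\gamma^+$. Since $\kappa$ is $\gamma^+$-strongly compact, $(\gamma^+)^{<\kappa}=\gamma^+$ by Solovay \cite{Solovay}. This rules out $\cf\gamma=\omega$, and Silver's theorem rules out $\omega<\cf\gamma<\gamma$. So $\gamma$ is regular and $2^{<\gamma}=\gamma$.

A $\kless$-predecessor of a given ultrafilter on $\gamma$ is determined by a $\gamma$-sequence of ultrafilters on smaller ordinals, so there are at most $2^\gamma$ predecessors. The order is linear, and the independent family gives $2^{2^\gamma}$ ultrafilters on $\gamma$. Hence $2^{2^\gamma}=(2^\gamma)^+$. By $(\dagger)$,
\[2^\gamma<2^{\gamma^+}\leq2^{\gamma^{++}}\leq2^{2^\gamma}=(2^\gamma)^+,\]
so $2^{\gamma^+}=2^{\gamma^{++}}$. Lemma \ref{lem:hayut}, applied at $\gamma^+$ to $\mathcal B=\power(\gamma^{++})$, now gives the $\gamma^{++}$-filter extension property. This contradicts $(\dagger)$ for $\gamma^+$.
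\end{proof}

\section{Equivalence of subcompactness and the filter extension property}\label{sec:equivalence}
We write $\pair{\xi,\beta}$ for the G\"odel pairing function. Recall that it compares pairs first by their maximum.

An ultrafilter $U$ on $\lambda$ is \emph{Dodd sound} if the map $X\mapsto j_U(X)\cap a_U$, defined on $\power(\lambda)$, belongs to $M_U$ (see \cite{UA}). The following lemma says that, given filter extension, it is enough for $M_U$ to be closed under taking preimages by this map.

\begin{lemma}[$\UA$]\label{lem:sound}
Let $\kappa$ have the $\lambda$-filter extension property, $\lambda=\lambda^{<\kappa}$. Let $U$ be a $\kappa$-complete ultrafilter on $\lambda$ with ultrapower $j\colon V\to N$. Put $a=a_U$ and $\sigma(X)=j(X)\cap a$ for $X\subseteq\lambda$. Assume:
\begin{enumerate}
\item[(a)] $N$ is closed under $\lambda$-sequences, $j[\lambda]\subseteq a$, $(2^{2^\lambda})^N\leq a$, and $a$ is closed under pairing.
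\item[(b)] There is $P\in N$ with $\sigma[\power(\lambda)]\subseteq P\subseteq\power(a)$ such that for every $R\subseteq P_\kappa P\times P$ in $N$, the set
\[R^\sigma=\{(x,X)\in P_\kappa\power(\lambda)\times\power(\lambda)\mid(\sigma[x],\sigma(X))\in R\}\]
belongs to $N$.
\end{enumerate}
Then $\sigma\in N$.
\end{lemma}
\begin{proof}
Let $\Omega=P_\kappa\power(\lambda)$, and define $t\colon P\to\power(\lambda)$ by $t(W)=j^{-1}[W]$. By (a), $\Omega$ and $t$ belong to $N$, and $t(\sigma(X))=X$.

The field $\power(\Omega)\cap N$ is closed under intersections of size $<\kappa$ and has size at most $|a|\leq2^\lambda$. By Lemma \ref{lem:hayut} it has a $\kappa$-complete ultrafilter $Z_0$ containing $\{x\mid X\in x\}$ for every $X\subseteq\lambda$. Let
\[Z_1=\{\mathcal X\in\power(P_\kappa P)\cap N\mid\{x\in\Omega\mid\sigma[x]\in\mathcal X\}\in Z_0\}.\]
By (b), applied to the relations $\mathcal X\times P$, this is a $\kappa$-complete ultrafilter of $\power(P_\kappa P)\cap N$.

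For $n=0,1$, let $i_n\colon N\to N_n$ be the ultrapower by $Z_n$, formed with functions in $N$. It is well-founded, since $Z_n$ is closed under countable intersections. Put
\[z_n=[\mathrm{id}]_{Z_n},\qquad a_n=i_n(a),\qquad j_n=i_nj.\]
The definition of $Z_1$ gives
\begin{equation}\label{eq:z}
i_1(t)\text{ is injective on }z_1,\qquad i_1(\sigma(X))\in z_1\text{ for all }X\subseteq\lambda.
\end{equation}
The function $y\mapsto t[y]$ is in $N$ and projects $Z_1$ to $Z_0$. So there is an elementary $\ell\colon N_0\to N_1$ with $\ell i_0=i_1$.

Although $Z_n$ need not belong to $N$, the model $N_n$ is generated over the range of $j_n$ by $a_n$ and $z_n$. Thus $j_n$ is an ultrapower embedding of $V$. By $\UA$ there are internal $h_n\colon N_n\to Q$ with $h_0j_0=h_1j_1$.

\begin{claim}
$h_0(a_0)=h_1(a_1)$.
\end{claim}
\begin{proof}
Fix an injection $q\colon\Omega\to a$ in $N$. Let $\zeta=i_0(q)(z_0)<a_0$ and $b=\pair{\zeta,a_0}$. Let $U_0$ be the ultrafilter on $\lambda$ derived from $j_0$ using $b$. Then $j_{U_0}=j_0$ and $a_{U_0}=b\geq a_0$. By Lemma \ref{lem:minimal}, $h_0(b)\leq h_1\ell(b)$. Comparing the maxima of the two pairs, we get $h_0(a_0)\leq h_1(a_1)$.

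Suppose that $h_0(a_0)<h_1(a_1)$. Since $h_1(a_1)$ is closed under pairing, $h_0(b)<h_1(a_1)$. Let $Y\in N_1$ be the ultrafilter on $a_1$ derived from $h_1$ using $h_0(b)$. For $X\subseteq\lambda$,
\begin{equation}\label{eq:Y}
i_1(\sigma(X))\in Y\iff h_0(b)\in h_1j_1(X)\iff X\in U_0.
\end{equation}
We will transfer $Y$ to $N_0$. Write $Y=[y\mapsto Y_y]_{Z_1}$, where each $Y_y$ is an ultrafilter of $N$ on $a$, and let $R=\{(y,W)\in P_\kappa P\times P\mid W\in Y_y\}$.

For each $x\in\Omega$ there is an ultrafilter $E\in N$ on $\lambda$ such that
\begin{equation}\label{eq:E}
\text{for all }X\in x,\qquad X\in E\iff(x,X)\in R^\sigma.
\end{equation}
Indeed, $x$ partitions $\lambda$ into fewer than $\kappa$ pieces, according to membership in its elements. As $U$ is $\kappa$-complete, every $\xi<a$ lies in the $j$-image of one piece. Let $p(\xi)$ be the least member of that piece. Then $p\in N$, because $\sigma\restriction x\in N$, and $p^{-1}[X]=\sigma(X)$ for $X\in x$. The image of $Y_{\sigma[x]}$ under $p$ satisfies \eqref{eq:E}.

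Since $R^\sigma\in N$, we can choose \emph{in $N$} a sequence $\langle E_x\mid x\in\Omega\rangle$ of ultrafilters satisfying \eqref{eq:E}. Still in $N$, let $E^*_x$ be the image of $E_x$ under $j\restriction\lambda$. It is an ultrafilter on $j(\lambda)$ concentrating on $a$. So $Y^*=[x\mapsto E^*_x]_{Z_0}$ is an ultrafilter of $N_0$ on $j_0(\lambda)$ concentrating on $a_0$. For $X\subseteq\lambda$,
\[\begin{aligned}
j_0(X)\in Y^*&\iff\{x\mid X\in E_x\}\in Z_0\\
&\iff\{x\mid\sigma(X)\in Y_{\sigma[x]}\}\in Z_0\iff i_1(\sigma(X))\in Y.
\end{aligned}\]
By \eqref{eq:Y}, $Y^*$ is a lift of $U_0$. It witnesses $U_0\kless U_0$, a contradiction.
\end{proof}

Since $N$ is generated by $a$ over the range of $j$, the claim yields $h_0i_0=h_1i_1$. Let
\[B=\{W\in i_0(P)\mid h_0(W)\in h_1(z_1)\}.\]
As $h_0$ is internal, $B\in N_0$. By \eqref{eq:z} and $h_0i_0=h_1i_1$, the function $i_0(t)$ is injective on $B$, and $i_0(\sigma(X))\in B$ for all $X\subseteq\lambda$. Write $B=[x\mapsto B_x]_{Z_0}$, where $B_x\subseteq P$ and $t$ is injective on $B_x$ for every $x$. Then each $\sigma(X)$ belongs to some $B_x$.

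By (b), applied to $\{(y,W)\mid W\in B_{t[y]}\}$, the relation $\{(x,X)\mid\sigma(X)\in B_x\}$ is in $N$. So $N$ can compute $\sigma$: given $X$, take any $x$ related to $X$, and then $\sigma(X)$ is the unique $W\in B_x$ with $t(W)=X$.
\end{proof}

\begin{theorem}[$\UA$]\label{thm:main}
Let $\kappa\leq\lambda=\lambda^{<\kappa}$, where $\kappa$ is regular, uncountable and closed under ultrapowers. Then $\kappa$ has the $\lambda$-filter extension property if and only if $\kappa$ is $\lambda^+$-$\Pi^1_1$-subcompact.
\end{theorem}
\begin{proof}
The implication from right to left is part of \eqref{eq:hayut}. Assume the $\lambda$-filter extension property, and let $\Phi$ be a $\Pi^1_1$-statement true in $\langle H(\lambda^+),\in,A\rangle$.

Fix a bijection $c\colon H(\lambda^+)\to\power(\lambda)$ with $c(\xi)=\{\xi\}$ for $\xi<\lambda$. Let $\mathfrak A$ be the relational structure on $\power(\lambda)$ which carries inclusion, the order and pairing function of $\lambda$ (copied to the singletons), and the images under $c$ of $\in$, $A$ and $\{\kappa\}$. We will find an ultrapower $j\colon V\to N$ such that $N$ contains an elementary embedding of $\mathfrak A$ into $j(\mathfrak A)$.

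Let us first define a filter. There is a sequence $\langle d_\alpha\mid\alpha<\lambda\rangle$ such that for every $X\subseteq\lambda$, we have $X\cap\alpha=d_\alpha$ for unboundedly many $\alpha<\lambda$ closed under pairing. If $\lambda=\kappa$, use $\diamondsuit_\kappa$, which holds at every measurable cardinal. If $\lambda>\kappa$, use a $\diamondsuit_{\gamma^+}$-sequence on the interval $[\gamma,\gamma^+)$ for each cardinal $\gamma\in[\kappa,\lambda)$. These exist by Lemma \ref{lem:gch} and Shelah's theorem \cite{Shelah} that $2^\gamma=\gamma^+$ implies $\diamondsuit_{\gamma^+}$ for uncountable $\gamma$.

Call $s$ \emph{small} if $s\prec\mathfrak A$ and $|s|<\kappa$, and put $r(s)=\{\xi\mid\{\xi\}\in s\}$. Distinct members of $s$ differ at a point of $r(s)$. So if $r(s)\subseteq\alpha$, the map $X\mapsto X\cap\alpha$ carries $s$ isomorphically onto a structure on a subset of $\power(\alpha)$, which we call $s|\alpha$.

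Given a small $s=\{X_\xi\mid\xi<\theta\}$, use pairing to code by one set $X\subseteq\lambda$ the ordinal $\theta$, the relations of $s$ copied to $\theta$, and $\{\pair{\xi,\beta}\mid\beta\in X_\xi\}$. For all sufficiently large $\alpha$ closed under pairing, $X\cap\alpha$ codes $s|\alpha$ in the same way. Let $S$ be the set of infinite $\alpha<\lambda$, closed under pairing, such that $d_\alpha$ codes $s|\alpha$ for some small $s$ with $r(s)\subseteq\alpha$. For $\alpha\in S$ choose such an $s_\alpha$ and put $r_\alpha=r(s_\alpha)$. Thus:
\begin{itemize}
\item[$(*)$] For each small $s$ there are unboundedly many $\alpha\in S$ with $s_\alpha|\alpha=s|\alpha$, and hence with $r_\alpha=r(s)$.
\end{itemize}

For $\alpha\in S$ and $X\subseteq\lambda$, let $e_\alpha(X)$ be the member of $s_\alpha$ that agrees with $X$ below $\alpha$, if there is one. Let $F$ be the countably complete filter on $\lambda$ generated by the following sets:
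\begin{enumerate}
\item For each formula $\varphi$ and finite tuple $\vec X$ with $\mathfrak A\models\varphi(\vec X)$,
\[T(\varphi,\vec X)=\{\alpha\in S\mid e_\alpha(\vec X)\text{ is defined and }\mathfrak A\models\varphi(e_\alpha(\vec X))\}.\]
\item For each $f\colon P_\kappa\lambda\to\lambda$, the set $C(f)=\{\alpha\in S\mid f(r_\alpha)<\alpha\}$.
\end{enumerate}
Any fewer than $\kappa$ generators have a common point. To see this, take a small $s$ containing all the relevant tuples, and then take $\alpha$ as in $(*)$ above all the relevant $f(r(s))$. So $F$ extends to an ultrafilter.

Constant functions show that $F$ contains the co-bounded sets. If $\xi<\alpha$ and $e_\alpha(\{\xi\})$ is a singleton, then it equals $\{\xi\}$. Hence $F$ also contains
\[S_\xi=\{\alpha\in S\mid\xi\in r_\alpha\}\qquad\text{for every }\xi<\lambda.\]

\begin{claim}\label{claim:lifts}
Let $D$ be an ultrafilter on an ordinal $\leq\lambda$. Let $Y$ be an ultrafilter of $M_D$ on $j_D(\lambda)$ which contains no bounded set. If $j_D[F]\subseteq Y$, then $j_D(F)\subseteq Y$.
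\end{claim}
\begin{proof}
By \L o\'s's theorem it is enough to show the following. If $\langle Y_\xi\mid\xi<\lambda\rangle$ are ultrafilters on $\lambda$, none containing a bounded set and none extending $F$, then a single member of $F$ belongs to no $Y_\xi$. Let $J=\{\xi\mid S_\xi\notin Y_\xi\}$.

We first treat the indices in $J$. Let $\mathcal E_\xi$ be the set of $X\subseteq\lambda$ such that $e_\alpha(X)$ is defined for $Y_\xi$-almost all $\alpha$. We construct $X\notin\bigcup_{\xi\in J}\mathcal E_\xi$. Split $\lambda$ into consecutive intervals $I_\xi$ of order type $1+\xi+1$, for $\xi<\lambda$. Suppose that $X$ has been decided below $I_\xi$. We consider two continuations: $X\cap I_\xi$ is empty, or it consists of the two endpoints of $I_\xi$.

Suppose that both continuations extend to members $X',X''$ of $\mathcal E_\xi$. Then for $Y_\xi$-almost all $\alpha$, the first two points at which $e_\alpha(X')$ and $e_\alpha(X'')$ differ are the endpoints of $I_\xi$. So $\{\xi\}$ is definable in $\mathfrak A$ from members of $s_\alpha$, and $\xi\in r_\alpha$. This means that $\xi\notin J$. Thus for $\xi\in J$ we can choose a continuation with no extension in $\mathcal E_\xi$. For the resulting $X$, the set $T(v=v,X)$ belongs to no $Y_\xi$ with $\xi\in J$.

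For each $\xi\notin J$, choose a generator of $F$ outside $Y_\xi$. Consider those $\xi$ for which it has the form $C(f_\xi)$, and put $f_\xi=0$ for all other $\xi$. Let $f(u)=\sup_{\xi\in u}f_\xi(u)$, which is below $\lambda$ because $\cf\lambda\geq\kappa$. Then $C(f)\cap S_\xi\subseteq C(f_\xi)$, so $C(f)\notin Y_\xi$ for the indices under consideration.

Next fix a formula $\varphi$, and consider those $\xi\notin J$ whose chosen generator has the form $T(\varphi,\vec X_\xi)$, assuming there are any. For all other $\xi$, let $\vec X_\xi$ be any tuple satisfying $\varphi$. Let
\[W=\{\pair{\pair{\xi,m},\beta}\mid\beta\text{ belongs to the $m$-th entry of }\vec X_\xi\}.\]
Let $\psi(W)$ say that for every $\xi$, the $\xi$-th tuple coded by $W$ satisfies $\varphi$. This is a true first-order statement in $\mathfrak A$. If $\alpha\in T(\psi,W)\cap S_\xi$, then the $\xi$-th tuple coded by $e_\alpha(W)$ lies in $s_\alpha$ and satisfies $\varphi$. It agrees with $\vec X_\xi$ below $\alpha$, since $\alpha$ is closed under pairing. So it is $e_\alpha(\vec X_\xi)$, and $\alpha\in T(\varphi,\vec X_\xi)$. Hence $T(\psi,W)\notin Y_\xi$ for the indices under consideration.

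We have produced countably many members of $F$, and their intersection belongs to no $Y_\xi$.
\end{proof}

Let $U$ be the least extension of $F$, with ultrapower $j\colon V\to N$. Put $a=a_U$, $s=[\alpha\mapsto s_\alpha]_U$, $r=[\alpha\mapsto r_\alpha]_U$ and $\sigma(X)=j(X)\cap a$. Then
\[j[\lambda]\subseteq r\subseteq a,\qquad\lambda\leq|r|^N<j(\kappa).\]
By the first family of generators, $\tau(X)=[\alpha\mapsto e_\alpha(X)]_U$ defines an elementary embedding $\tau\colon\mathfrak A\to j(\mathfrak A)$. It satisfies $\tau(\{\xi\})=\{j(\xi)\}$, and
\begin{equation}\label{eq:tau}
\tau(X)\text{ is the unique }W\in s\text{ with }W\cap a=\sigma(X).
\end{equation}

\begin{claim}
$U$ satisfies the hypotheses of Lemma \ref{lem:sound}.
\end{claim}
\begin{proof}
If $D$ is on an ordinal below $\kappa$, then $j_D$ is continuous at $\lambda$. So no lift of $U$ to $M_D$ contains a bounded set, and $D\sqsubset U$ by Claim \ref{claim:lifts} and Lemma \ref{lem:absorb}.

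Call $b<j(\lambda)$ \emph{low} if $j(f)(b)<a$ for all $f\colon\lambda\to\lambda$. For low $b$, let $D_b$ be the ultrafilter on $\lambda$ derived from $j$ using $b$, and let $k\colon M_{D_b}\to N$ be the factor map. Then $k[j_{D_b}(\lambda)]\subseteq a$. If a lift $Y$ of $U$ to $M_{D_b}$ contained a bounded set, $k(Y)$ would witness $U\kless U$. So again $D_b\sqsubset U$.

Let $w=\langle(u_\xi,R_\xi)\mid\xi<\lambda\rangle$ list, without repetitions, all pairs $(u,R)$ with $u\in P_\kappa\lambda$ and $R\subseteq\power(\power(u))\times\power(u)$. If $j(w)(b)$ has first coordinate $r$, then $b$ is low. Indeed, given $f\colon\lambda\to\lambda$, put $f^*(u)=\sup\{f(\xi)\mid u_\xi=u\}$. This is a supremum of fewer than $\kappa$ ordinals, so it is below $\lambda$. Since $C(f^*)\in U$, we get $j(f)(b)\leq j(f^*)(r)<a$.

For such $b$, the map $\xi\mapsto u_\xi$ projects $D_b$ to a fine ultrafilter on $P_\kappa\lambda$. By Lemma \ref{lem:closure}, $U$ is $\kappa$-complete, $N$ is closed under $\lambda$-sequences, and $D_b\in N$ for every low $b$. The ordinal $a$ is closed under pairing because $S\in U$. The generator $C(f)$ with $f(u)=2^{2^{|u|}}$ gives $(2^{2^\lambda})^N<a$. This proves (a).

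For (b), let $P=\{W\cap a\mid W\in s\}$, which contains the range of $\sigma$ by \eqref{eq:tau}. For a family $y$ of sets, write $y|u=\{W\cap u\mid W\in y\}$. Given $R\subseteq P_\kappa P\times P$ in $N$, let
\[\bar R=\{(y|r,W\cap r)\mid(y,W)\in R\},\]
and take $b$ with $j(w)(b)=(r,\bar R)$. The map $W\mapsto W\cap r$ is injective on $P$, and $j(x)=j[x]$ when $|x|<\kappa$. Therefore
\[\begin{aligned}
(x,X)\in R^\sigma&\iff(j(x)|r,\,j(X)\cap r)\in\bar R\\
&\iff\{\xi<\lambda\mid(x|u_\xi,\,X\cap u_\xi)\in R_\xi\}\in D_b.
\end{aligned}\]
Since $w$ and $D_b$ belong to $N$, so does $R^\sigma$.
\end{proof}

By Lemma \ref{lem:sound}, $\sigma\in N$, and so $\tau\in N$ by \eqref{eq:tau}. Then $\mathfrak A\in N$, as the pullback of $j(\mathfrak A)$ by $\tau$. The map $c^{-1}$ is the transitive collapse of one of the relations of $\mathfrak A$, so $c$ and $A$ are in $N$ too. Thus $N$ contains the elementary embedding
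\[\pi=j(c)^{-1}\circ\tau\circ c\colon\langle H(\lambda^+),\in,A\rangle\to j(\langle H(\lambda^+),\in,A\rangle).\]
It is the identity on $\kappa$, and $\pi(\kappa)=j(\kappa)>\lambda$. Moreover $H(\lambda^+)^N=H(\lambda^+)$, and $\Phi$ remains true of $\langle H(\lambda^+),\in,A\rangle$ in $N$ because it is $\Pi^1_1$. So $N$ satisfies the instance of subcompactness of $j(\kappa)$ given by $j(\lambda)$, $j(A)$ and $\Phi$. By elementarity, $V$ satisfies the instance for $\kappa$ given by $\lambda$, $A$ and $\Phi$.
\end{proof}

Closure under ultrapowers is supplied by Goldberg's theorem on thresholds \cite[Chapter 7]{UA}: \emph{assume $\UA$, let $\kappa$ be a strong limit cardinal, and suppose that $j_W(\eta)\geq\kappa$ for some $\eta<\kappa$ and some ultrafilter $W$. Then some $\nu<\kappa$ is $\gamma$-supercompact for all $\gamma<\kappa$.}

\begin{corollary}[$\UA$]\label{cor:least}
Let $\kappa$ have the $\lambda$-filter extension property, $\lambda=\lambda^{<\kappa}$. Then $\kappa$ is $\lambda^+$-$\Pi^1_1$-subcompact in each of the following cases:
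\begin{enumerate}
\item No $\nu<\kappa$ is $\gamma$-supercompact for all $\gamma<\kappa$.
\item $\kappa$ is the least cardinal with the $\lambda$-filter extension property.
\item $\lambda=\kappa$, and no $\nu<\kappa$ is $\nu$-compact.
\end{enumerate}
\end{corollary}
\begin{proof}
In case (1), $\kappa$ is closed under ultrapowers by Goldberg's theorem, so Theorem \ref{thm:main} applies. To reduce the other cases to this one, let $\nu<\kappa$ be $\gamma$-supercompact for all $\gamma<\kappa$. We show, as in \cite{Menas}, that $\nu$ has the $\lambda$-filter extension property, and hence is also $\nu$-compact.

Let $G$ be a $\nu$-complete filter on $\lambda$. For each $x\in P_\kappa\power(\lambda)$, the supercompactness of $\nu$ below $\kappa$ gives a $\nu$-complete ultrafilter $E_x\supseteq G\cap x$ on $\lambda$. The sets $\{x\mid X\in x\}$ and $\{x\mid X\in E_x\}$, for $X\subseteq\lambda$, generate a $\kappa$-complete field of size $2^\lambda$. By Lemma \ref{lem:hayut}, this field has a $\kappa$-complete ultrafilter $Z$ containing all the sets of the first kind. Then $\{X\mid\{x\mid X\in E_x\}\in Z\}$ is a $\nu$-complete ultrafilter extending $G$.
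\end{proof}

\section{Consistency strength}\label{sec:strength}
Corollary \ref{cor:least} and \eqref{eq:hayut} give Hayut's conjecture over $\ZFC+\UA$.

\begin{corollary}[$\UA$]
There is a cardinal $\kappa$ which is $\kappa$-compact if and only if there is a cardinal $\delta$ which is $\delta^+$-$\Pi^1_1$-subcompact, and the least cardinals of the two kinds coincide.
\end{corollary}

Thus the conjecture over $\ZFC$ would follow from the relative consistency of $\UA$ with a $\kappa$-compact cardinal, whether or not the model has fine structure. That relative consistency is open.

In $\ZFC$, the lower bound obtained in \cite{Hayut} from \cite{JSSS} is a proper class of Woodin cardinals together with a proper class of strong cardinals. The theory $\mathrm{AD}_{\mathbb R}+{}$``$\Theta$ is regular'' is stronger (see the introduction of \cite{Trang}). We reach it through Trang's theorem \cite[Theorem 0.2]{Trang}: \emph{if $\mu^\omega=\mu$ and $\square(\theta)$ fails for every cardinal $\theta\in[\mu^+,(2^\mu)^+]$, then after forcing with $\Col(\omega,\mu)$ there is a transitive model of $\mathrm{AD}_{\mathbb R}+{}$``$\Theta$ is regular'' containing all reals and ordinals.} The failures of square from \cite{Hayut} lie in $[\kappa,2^\kappa]$, which need not contain an interval of this form. A standard collapsing argument produces one.

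\begin{theorem}[$\ZFC$]
If $\kappa$ is $\kappa$-compact, then some generic extension has a transitive model of $\mathrm{AD}_{\mathbb R}+{}$``$\Theta$ is regular'' containing all reals and ordinals.
\end{theorem}
\begin{proof}
Let $\mu=(2^{\aleph_0})^+$, and let $G$ be generic for $\mathbb P=\Col(\mu,{<}\kappa)$. In $V[G]$ we have $\mu^\omega=\mu$ and $2^\mu=\mu^+=\kappa$. By Trang's theorem, it is enough to refute $\square(\theta)$ there for $\theta\in\{\kappa,\kappa^+\}$. Let $\vec C=\langle C_\alpha\mid\alpha<\theta\rangle$ be a coherent sequence of clubs in $V[G]$, with a name $\dot C\in H(\theta^+)$.

In $V$, let $M$ be the transitive collapse of an elementary submodel of a large $H(\chi)$, chosen so that $|M|=2^\kappa$, ${}^{<\kappa}M\subseteq M$ and $\theta,\mathbb P,\dot C\in M$. Lemma \ref{lem:hayut} gives a $\kappa$-complete ultrafilter of $\power(\theta)\cap M$ containing the co-bounded sets. Let $j\colon M\to N$ be its ultrapower. Then $j$ is the identity on $\kappa$, it is continuous at ordinals of countable cofinality, $\delta=\sup j[\theta]<j(\theta)$, and $N$ is closed under countable sequences. So $j(\mathbb P)\cong\mathbb P\times\mathbb Q$, where $\mathbb Q$ is countably closed in $V[G]$.

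If $H\subseteq\mathbb Q$ is generic over $V[G]$, then $j$ lifts to $j\colon M[G]\to N[G][H]$. Let $E=j(\vec C)_\delta$. Since $\cf\theta>\omega$ in $V[G][H]$, there are unboundedly many $\alpha<\theta$ such that $j(\alpha)$ is a limit point of $E$. For these, $j(C_\alpha)=E\cap j(\alpha)$. So the corresponding clubs $C_\alpha$ end-extend one another, and their union is a thread of $\vec C$.

Now take $H_0\times H_1$ generic for $\mathbb Q\times\mathbb Q$ over $V[G]$. The cofinality of $\theta$ is still uncountable, so $\vec C$ has at most one thread in this extension. The thread therefore lies in $V[G][H_0]\cap V[G][H_1]=V[G]$, and $\vec C$ is not a $\square(\theta)$-sequence.
\end{proof}

When some cardinal below $\kappa$ is supercompact up to $\kappa$, we cannot show that the least extension of $F$ is $\kappa$-complete, and the proof of Theorem \ref{thm:main} does not apply. Goldberg's analysis of the larger strongly compact cardinals \cite{Equivalence} suggests that only limits are true exceptions.

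\begin{conjecture}
Assume $\UA$ and let $\lambda=\lambda^{<\kappa}$. If $\kappa$ has the $\lambda$-filter extension property, then $\kappa$ is either $\lambda^+$-$\Pi^1_1$-subcompact or a measurable limit of $\lambda^+$-$\Pi^1_1$-subcompact cardinals.
\end{conjecture}

\end{document}
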